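\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\erf}{erf}

\title{Propagators for SUSY partners by variation of constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Wronskian formula of Pupasov, Samsonov
and G\"unther, which relates the propagators of two Hamiltonians linked
by an $N$th-order SUSY transformation. Variation of constants inverts
the intertwiner, and one integration by parts shows that the inverse is
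bounded. The formula follows for all $N$ at once, for reducible and
irreducible transformations and with or without continuous spectrum.
The method is extended to isospectral and level-adding transformations
and applied to transparent potentials.
\end{abstract}

\section{Introduction}

To know the propagator of a quantum system is to know the evolution of
every initial state, but few propagators are available in closed form.
Supersymmetric (SUSY) quantum mechanics turns one solvable Hamiltonian
$h_0$ into a family of solvable partners $h_N$, and one would like the
propagator to be carried along. Following work of Jauslin
\cite{Jauslin}, Pupasov, Samsonov and G\"unther \cite{PSG} showed that
it is. Their central result \cite[Theorem 3]{PSG} expresses the
propagator of $h_N$, after $N$ levels have been removed, by $N$ single
integrals of the propagator of $h_0$. It is the starting point, for
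example, of the computation of propagators for rationally extended
oscillators in \cite{PM}. The purpose of this paper is to give it a
simpler proof.

The proof in \cite{PSG} first obtains the case $N=1$ from eigenfunction
expansions and two lemmas on the Green function near its pole. It then
proceeds by induction on $N$, rearranging double integrals with the help
of Wronskian identities that need a second induction. The inductive
scheme was carried over to generalized Schr\"odinger equations in
\cite{PS}. A companion result \cite[Theorem 4]{PSG} is checked by
substitution into the Schr\"odinger equation, where the initial
condition leads to a triple sum of derivatives of the delta function.

Our idea is the following. The Wronskian quotients in the formula are
the coefficients in Lagrange's solution $g=Rf$ of the equation $Lg=f$,
where $L$ is the intertwiner. The formula therefore says that
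$\rme^{-\rmi th_N}=L\,\rme^{-\rmi th_0}R$. The difficulty is to pass
from differential expressions to unitary groups, since $L$ is unbounded
and $h_N$ is singular at finite endpoints. We avoid it by intertwining
the groups with $R$ instead of $L$. Modulo $\Ker L$ this operator is
\emph{bounded}, by the factorization rule for $L^+L$. No induction,
Green function, eigenfunction expansion or endpoint asymptotics is
needed. Essential self-adjointness of $h_N$ comes out as a by-product.

The closest earlier work is that of Kuznetsov and Yuan \cite{KY}. For
$N=1$ and heat semigroups, their introduction derives the formula from
such a right inverse. They describe this derivation as non-rigorous, and
prove their theorem by another route, through Doob transforms, Siegmund
duality and Green functions. The norm identity that we use is the one
that customarily normalizes transformed eigenfunctions \cite{BS,PSG}.
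The operator view of first-order transformations goes back to Deift
\cite{Deift}. What we add is the bounded inverse, which yields a complete
proof in every order.

Section \ref{prelim} fixes the setting. The main theorem is proved in
section \ref{removal}, and the remainder of the paper is not needed for
it. Sections \ref{iso} and \ref{add} treat the other types of
transformation, section \ref{applic} treats transparent potentials, and
section \ref{conclu} is a summary.

\section{Preliminaries}\label{prelim}

Let $(a,b)$ be a finite or infinite interval, $\cH=L^2(a,b)$ and
$\cC=C_c^\infty(a,b)$. The potential $V_0$ is real and bounded from
below. Since Wronskians of any order will occur, we take it smooth
inside $(a,b)$. Merely continuous potentials are covered at the end of
section \ref{removal}. Differential expressions, such as
$\tau_0=-\p_x^2+V_0$, act on distributions.

The Hamiltonian $h_0$ is the Dirichlet (Friedrichs) realization of
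$\tau_0$. Its form domain $\cQ$ carries the norm
$\|g\|_\cQ=\|(1+|h_0|)^{1/2}g\|$, and
\begin{equation}\label{dom}
\cD(h_0)=\{g\in\cQ:\ \tau_0g\in\cH\}.
\end{equation}
The boundary conditions are separated. Thus the eigenvalues are simple,
and a smooth function which agrees near each endpoint with some element
of $\cD(h_0)$ belongs to $\cD(h_0)$ (see, e.g., \cite{Teschl}).

The transformation functions $u_0,\ldots,u_{N-1}$ are real solutions of
$\tau_0u_n=\alpha_nu_n$ with distinct real $\alpha_n$. Let $W$ be their
Wronskian and $W_n$ the Wronskian with $u_n$ left out ($W_0=1$ if
$N=1$). Put
\[
Lf=\frac{W(u_0,\ldots,u_{N-1},f)}{W},\qquad
\tau_N=\tau_0-2(\ln|W|)'',\qquad P(E)=\prod_{n=0}^{N-1}(E-\alpha_n).
\]
We keep the two standing assumptions of \cite{PSG}:
\begin{equation}\label{stand}
W\neq0\ \text{ on }(a,b),\qquad P\geq0\ \text{ on }\spec h_0 .
\end{equation}
The second one, Krein's condition \cite{Krein}, is automatic if the
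$\alpha_n$ are the $N$ lowest levels.

The operator $L=\p_x^N+\cdots$ has kernel
$\Ker L=\mathrm{span}\{u_n\}$. From SUSY theory the main proof takes only
the defining identities between differential expressions
\cite{Crum,Krein,BS}
\begin{equation}\label{susy}
L\tau_0=\tau_NL,\qquad L^+L=P(\tau_0),
\end{equation}
where $L^+$ is the formal adjoint. We also recall the method of
variation of constants:
\begin{equation}\label{voc}
L\sum_{n=0}^{N-1}c_nu_n=f\qquad\text{whenever}\qquad
c_n'=(-1)^{N-1-n}\,\frac{W_n}{W}\,f .
\end{equation}

Finally, let $U_j(t)=\rme^{-\rmi th_j}$ for $j=0,N$. The propagator
$K_j(x,y;t)$ is the distribution kernel of $U_j(t)$. An integral
$\int_y^bK_0(x,z;t)u(z)\,dz$ means $U_0(t)$ applied to
$\mathbf 1_{(y,b)}u\in\cH$.

\section{Transformations of arbitrary order}

\subsection{Removal of levels}\label{removal}

\begin{Th}\label{main}
Let $u_0,\ldots,u_{N-1}$ be eigenfunctions of $h_0$ which belong to
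isolated eigenvalues and satisfy \eqref{stand}. Then $\tau_N$ has exactly
one self-adjoint realization $h_N$, and
\begin{align}
K_N(x,y;t)&=(-1)^{N-1}L_x\sum_{n=0}^{N-1}(-1)^n\frac{W_n(y)}{W(y)}
\int_y^bK_0(x,z;t)u_n(z)\,dz\label{right}\\
&=(-1)^{N}L_x\sum_{n=0}^{N-1}(-1)^n\frac{W_n(y)}{W(y)}
\int_a^yK_0(x,z;t)u_n(z)\,dz .\label{left}
\end{align}
\end{Th}

In all three setups of \cite{PSG} (finite interval, half-line, line) the
discrete levels are isolated. Choosing the $N$ lowest ones gives Theorem
3 of \cite{PSG}, and for $N=1$ Theorem 2 of \cite{PSG}. Other choices
give the extension to irreducible chains stated there after the proof.

\begin{proof}
\emph{Step 1: inverting $L$.} For $f\in\cC$ put
\begin{equation}\label{R}
(Rf)(z)=\sum_{n=0}^{N-1}(-1)^{N-1-n}u_n(z)
\int_a^z\frac{W_n(y)}{W(y)}f(y)\,dy .
\end{equation}
By \eqref{voc}, $LRf=f$. The function $Rf$ vanishes near $a$ and is a
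combination of eigenfunctions near $b$. The same holds for each
$\tau_0^jRf$, so $Rf$ lies in the domain of every power of $h_0$.

\emph{Step 2: the inverse is bounded.} As $f$ has compact support, we can
integrate by parts:
\begin{equation}\label{norm}
\|f\|^2=(f,LRf)=(L^+LRf,Rf)=(P(h_0)Rf,Rf).
\end{equation}
Let $\Pi$ be the orthogonal projector onto $(\Ker L)^\perp$. The spectrum
of $h_0$ in this subspace is the closed set
$\spec h_0\setminus\{\alpha_n\}$. There $P>0$, and hence
$P(E)\geq c\,(1+|E|)$ for some $c>0$. So \eqref{norm} gives
$\|f\|^2\geq c\,\|\Pi Rf\|_\cQ^2$, and $\Pi R$ extends to a bounded
operator $S:\cH\to\cQ$. By continuity,
\[
LSw=w,\qquad Sw\perp\Ker L\qquad\text{for all }w\in\cH .
\]

\emph{Step 3: the inverse intertwines.} Let $h_N$ be any self-adjoint
realization of $\tau_N$; one exists because $\tau_N$ is real. For
$w\in\cD(h_N)$ put $r=\tau_0Sw-Sh_Nw$. By \eqref{susy},
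$Lr=\tau_Nw-h_Nw=0$, so $r\in\Ker L\subset\cH$. Thus
$\tau_0Sw\in\cH$, and $Sw\in\cD(h_0)$ by \eqref{dom}. Now
$(u_n,r)=\alpha_n(u_n,Sw)-(u_n,Sh_Nw)=0$ for all $n$, so $r=0$:
\begin{equation}\label{int}
h_0Sw=Sh_Nw .
\end{equation}

\emph{Step 4: the propagator.} By \eqref{int}, $U_0(t-s)SU_N(s)w$ has zero
derivative in $s$. Hence $SU_N(t)=U_0(t)S$, and applying $L$ gives
$U_N(t)=LU_0(t)S$. In particular $h_N$ is unique. Since $LU_0(t)$
annihilates $\Ker L$, we may drop $\Pi$:
\[
U_N(t)f=L\,U_0(t)\,Rf,\qquad f\in\cC .
\]
In \eqref{R} the variable $z$ runs over $(y,b)$ for fixed $y$, so this is
\eqref{right}. The difference of \eqref{right} and \eqref{left} is a
combination of the functions
$LU_0(t)u_n=\rme^{-\rmi\alpha_nt}Lu_n=0$.
\end{proof}

We add a remark on regularity. If $V_0$ is only continuous, the higher
derivatives in the Wronskians need not exist. The chain in
\cite[Theorem 3]{PSG} still makes sense, as $L=A_{N-1}\cdots A_0$ with
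\[
A_k=\p_x-\omega_k,\quad \omega_k\in C^1,\qquad
\tau_k-\alpha_k=A_k^+A_k,\qquad \tau_{k+1}-\alpha_k=A_kA_k^+ .
\]
Let each factor act on locally absolutely continuous functions, and read
the $j$th derivative in $W$ and $W_n$ as $A_{j-1}\cdots A_0$. For smooth
$V_0$ this changes nothing. Then \eqref{susy} holds, domains included,
and $Lg=f$ is a first-order linear system with continuous coefficients.
This gives \eqref{voc} and justifies the passage to the limit $LSw=w$.
Take for $\cC$ the compactly supported $f$ with $L^+f\in\cH$. This space
is dense: $L^+\cC$ consists of all compactly supported elements of $\cH$
orthogonal to $\Ker L$, so $Lg\perp\cC$ forces $g\in\Ker L$. Step 1 now
gives $Rf\in\cD(h_0^N)$, which is all that \eqref{norm} requires, and the
rest of the proof is unchanged.

\subsection{Strictly isospectral transformations}\label{iso}

On the whole line the $u_n$ may be allowed to grow at one end. Only the
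limits of integration in \eqref{R} have to be adjusted.

\begin{Th}\label{onesided}
Let $(a,b)=\RR$, let \eqref{stand} hold, and let no $\alpha_n$ lie in the
essential spectrum of $h_0$. Suppose that each $u_n$ is square integrable
near an endpoint $e_n\in\{-\infty,+\infty\}$. Then $\tau_N$ has exactly
one self-adjoint realization, and
\[
K_N(x,y;t)=(-1)^{N}L_x\sum_{n=0}^{N-1}(-1)^n\frac{W_n(y)}{W(y)}
\int_{e_n}^yK_0(x,z;t)u_n(z)\,dz .
\]
\end{Th}

For confining and short-range potentials, a solution that tends to zero
at such an energy decays exponentially. The three cases of
\cite[Theorem 4]{PSG} are therefore included.

\begin{proof}
We use Hartman's theorem \cite{Hartman}: a Schr\"odinger expression with
continuous real potential that is bounded from below on $C_c^\infty(\RR)$
is in the limit-point case at both ends, and so is essentially
self-adjoint there. In particular
$\cD(h_0)=\{g\in\cH:\tau_0g\in\cH\}$, and $\alpha_n\in\spec h_0$ only if
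$u_n$ is the corresponding eigenfunction.

Start the $n$th integral in \eqref{R} at $-e_n$. Near either end, $Rf$
then contains only functions $u_n$ that are square integrable there.
Steps 1 and 2 carry over, with $\Pi$ projecting onto the orthogonal
complement of those $u_n$ that lie in $\cH$.

For $f\in\cC$, the function $r=h_0Sf-S\tau_Nf$ lies in
$\cD(h_0^N)\cap\Pi\cH$, and $Lr=0$. Hence $P(h_0)r=L^+Lr=0$ and $r=0$.
With $E_*=\inf\spec h_0$ it follows that
\[
(f,\tau_Nf)=(L^+f,S\tau_Nf)=(P(h_0)Sf,h_0Sf)
\geq E_*\,(P(h_0)Sf,Sf)=E_*\|f\|^2 .
\]
So $\tau_N$ is essentially self-adjoint on $\cC$, and \eqref{int} extends
from $\cC$ to $\cD(h_N)$ because $S$ is bounded and $h_0$ is closed. Step
4 gives $U_N(t)f=LU_0(t)Rf$, which is the assertion.
\end{proof}

In both theorems $P(h_0)Sf=L^+f$ for $f\in\cC$. Therefore also
$U_N(t)=LU_0(t)P(h_0)^{-1}\Pi L^+$ on $\cC$, the inverse being taken in
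$\Pi\cH$. This is the Green function form of the propagator used in
\cite{PSG}.

\subsection{Addition of new levels}\label{add}

Adding levels is the reverse of removing them. We use the further
classical facts that $LL^+=P(\tau_N)$, and that the functions $W_n/W$
solve $\tau_Nv=\alpha_nv$ and span $\Ker L^+$ \cite{BS}.

\begin{Th}\label{adding}
Let $W$ have no zeros, let the potential of $\tau_N$ be bounded from
below, and let $h_N$ be its Dirichlet realization. Suppose that the
$\alpha_n\notin\spec h_0$ are isolated eigenvalues of $h_N$, with real
normalized eigenfunctions $\varphi_n\propto W_n/W$, and that $P\geq0$ on
$\spec h_N$. Then, for $f\in\cC$,
\begin{equation}\label{addf}
U_N(t)f=L\,U_0(t)P(h_0)^{-1}L^+f
+\sum_{n=0}^{N-1}\rme^{-\rmi\alpha_nt}(\varphi_n,f)\,\varphi_n .
\end{equation}
\end{Th}

\begin{proof}
The monic operator $M=(-1)^NL^+$ is the intertwiner built from the
$\varphi_n$, and $M\tau_N=\tau_0M$. Apply the proof of Theorem \ref{main}
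with $h_0$ and $h_N$ exchanged. It gives a bounded $S$, with range
orthogonal to the $\varphi_n$, such that $MS=1$ and $Sh_0\subset h_NS$.
Hence $SMf=\Pi f$, where $\Pi$ projects off the $\varphi_n$. For
$g\in\cD(h_0^N)$ we have $SP(h_0)g=P(h_N)Sg=M^+MSg=M^+g$, that is,
$S=M^+P(h_0)^{-1}$. Thus
$U_N(t)\Pi f=SU_0(t)Mf=M^+P(h_0)^{-1}U_0(t)Mf$, which is \eqref{addf}.
\end{proof}

\section{Application: transparent potentials}\label{applic}

Let $V_0=0$ on $\RR$ and $0<\kappa_0<\cdots<\kappa_{N-1}$. Take
$u_n=\cosh(\kappa_nx+b_n)$ for even $n$ and $u_n=\sinh(\kappa_nx+b_n)$ for
odd $n$. It is classical that $W$ has no zeros, that the new potential is
bounded, and that $\spec h_N=\{-\kappa_n^2\}\cup[0,\infty)$ with bound
states $\varphi_n\propto W_n/W$ (see, e.g., \cite{MS}). Theorem
\ref{adding} therefore applies. Write $s=x-y$ and
$K_0(s;t)=(4\pi\rmi t)^{-1/2}\rme^{\rmi s^2/4t}$. We recover
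\cite[Theorem 5]{PSG}.

\begin{Th}
The propagator of this potential is
\[
K_N=K_0+\frac12\sum_{n=0}^{N-1}\varphi_n(x)\varphi_n(y)\,
\rme^{\rmi\kappa_n^2t}
\left[\erf\Bigl(\kappa_n\sqrt{\rmi t}-\frac{s}{2\sqrt{\rmi t}}\Bigr)
+\erf\Bigl(\kappa_n\sqrt{\rmi t}+\frac{s}{2\sqrt{\rmi t}}\Bigr)\right].
\]
\end{Th}

\begin{proof}
We expand in partial fractions in the spectral parameter, as is done for
Hermite Wronskians in \cite{KY2}. The first term of \eqref{addf} has the
kernel $(2\pi)^{-1}\int\rme^{\rmi ks-\rmi k^2t}\rho(k)\,dk$, where
\[
\rho(k)=\rme^{-\rmi ks}\,
\frac{(L_x\rme^{\rmi kx})(L_y\rme^{-\rmi ky})}{P(k^2)} .
\]
This function is rational in $k$, tends to $1$ at infinity, and has at
most simple poles at $\pm\rmi\kappa_n$. The functions
$L\rme^{\pm\kappa_nx}$ lie in $\Ker L^+$ and have energy $-\kappa_n^2$, so
they are multiples of $\varphi_n$. Hence, for some constants
$\beta_n,\gamma_n$,
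\[
\rho(k)=1+\sum_n\varphi_n(x)\varphi_n(y)
\left[\frac{\beta_n\rme^{\kappa_ns}}{\kappa_n+\rmi k}
+\frac{\gamma_n\rme^{-\kappa_ns}}{\kappa_n-\rmi k}\right].
\]
Fourier inversion gives
\[
K_N=K_0+\sum_n\varphi_n(x)\varphi_n(y)\left[\rme^{\rmi\kappa_n^2t}
+\beta_n\!\int_{-\infty}^s\!K_0(\sigma;t)\rme^{\kappa_n\sigma}d\sigma
+\gamma_n\!\int_s^\infty\!K_0(\sigma;t)\rme^{-\kappa_n\sigma}d\sigma\right].
\]
At $t=0$ the bracket equals $1+\beta_n$ for $s>0$ and $1+\gamma_n$ for
$s<0$, while $K_N=K_0=\delta(s)$. The $\varphi_n$ are linearly
independent on every interval, so $\beta_n=\gamma_n=-1$. Completing the
square shows that the two integrals equal
$\frac12\rme^{\rmi\kappa_n^2t}
[1-\erf(\kappa_n\sqrt{\rmi t}\mp s/(2\sqrt{\rmi t}))]$, respectively.
\end{proof}

\section{Conclusion}\label{conclu}

The Wronskian formula for SUSY partner propagators is variation of
constants for the intertwiner, composed with the original time evolution.
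Its one analytic ingredient is the identity \eqref{norm}. This identity
makes the inverse of the intertwiner bounded and puts its range in the
form domain, which takes care of the boundary conditions. The order of
the transformation, its reducibility and the presence of continuous
spectrum play no role in the argument.

\end{document}
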